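\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The second moment along cosets]{The second moment of Dirichlet $L$-functions along cosets of size $q^{1/3+\varepsilon}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be an even primitive character modulo $q$, and let $d$ be a divisor of $q$ with $\nu_p(q)/3\le\nu_p(d)<\nu_p(q)$ for every prime $p|q$. We evaluate the second moment of $L(1/2,\chi\psi)$, over even characters $\chi$ modulo $d$, with an error of $O(d^{3/4}q^{1/12+\eps})$. This saves a power as soon as $d\ge q^{1/3+\delta}$, whereas the formula of Garcia and Young requires $d\ge q^{2/5+\delta}$.

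If $q$ is a power of a fixed prime, if $q/d$ is a square, or if $q|d^2$, the error is $O((qd)^{1/4+\eps})$. The main new tool is an amplified variance estimate for the off-diagonal terms in residue classes to a modulus of size about $\sqrt{q/d}$.
\end{abstract}

\maketitle

\section{Introduction}
A moment of $L$-functions says more about the individual members of a family when the family is small. One therefore asks how far a family can be shrunk before its moments can no longer be evaluated. We study this question for the second moment of Dirichlet $L$-functions, where the small families are cosets in the group of characters.

The model is the mean square of the zeta function on a short interval. The classical formula \cite[Theorem 7.4]{T} evaluates $\int_T^{T+\Delta}|\zeta(1/2+it)|^2dt$ for $\Delta\ge T^{1/2+\eps}$, and Balasubramanian \cite{B} showed that $\Delta\ge T^{1/3+\eps}$ suffices. Since $T^{1/3}$ is the length that corresponds to the Weyl bound, it is the natural target in analogous problems.

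In the $q$-aspect, the short interval becomes the coset $\{\chi\psi:\chi \Mod d\}$, where $\psi$ is primitive modulo $q$ and $d|q$. Upper bounds for moments along cosets are central to the work of Nunes \cite{N}, Mili\'cevi\'c and White \cite{MW}, and Petrow and Young \cite{PY}. As explained in \cite{GY,Y}, Heath-Brown's method \cite{HB} gives, for odd $q$,
\begin{equation*}
 \sum_{\chi \Mod d}|L(1/2,\chi\psi)|^2\ll q^\eps\big(d+(q/d)^{1/2}\big),
\end{equation*}
which has Lindel\"of strength for $d\ge q^{1/3}$. Garcia and Young \cite{GY} went on to find asymptotic formulas for
\begin{equation*}
 \CM=\CM(\psi)=\sum_{\substack{\chi \Mod d\\ \chi\text{ even}}}|L(1/2,\chi\psi)|^2,
\end{equation*}
with $\psi$ even. Following them, we write $a\prec b$ (resp.\ $a\preceq b$) if $a$ and $b$ have the same prime factors and $\nu_p(a)<\nu_p(b)$ (resp.\ $\nu_p(a)\le\nu_p(b)$) for each of these primes. Their formulas consist of the diagonal term predicted in \cite{CFKRS}, an unexpected secondary term, and an error of size
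\begin{equation}\label{GYerror}
 O(dq^{-1/8+\eps})\ \text{ if } d\prec q\preceq d^2,\qquad
 O(d^{-1/4}q^{1/2+\eps})\ \text{ if } d^2\preceq q\preceq d^3,\ 3\nmid q.
\end{equation}
The second error is smaller than the main term only for $d$ beyond $q^{2/5}$. Young \cite{Y} later traced the secondary term to the root numbers. To our knowledge the exponent $2/5$ has not been improved. Our main result, Theorem \ref{main2}, replaces it by $1/3$.

We first describe the main terms. Suppose $d\prec q$, and put
\begin{equation*}
 r=q/d,\qquad d_0=(d,r),\qquad e_m(x)=e^{2\pi ix/m}.
\end{equation*}
Since $q|(q/d_0)^2$, the function $z\mapsto\psi(1+z)$ is an additive character on the multiples of $q/d_0$. So there is a unique integer $b=b_\psi$ with $-d_0/2<b\le d_0/2$ and
\begin{equation}\label{bdef}
 \psi(1+z)=e_q(bz)\qquad\text{whenever } (q/d_0)\,|\,z.
\end{equation}
Taking $z=q/p$ for $p|q$, we see from the primitivity of $\psi$ that $(b,q)=1$. Let
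\begin{equation*}
 G(k)=\sum_{\substack{u \Mod q\\ u\equiv1 \Mod d}}\psi(u)e_q(ku).
\end{equation*}
With $\gamma_0$ denoting Euler's constant and $\sigma_0$ the divisor function, set
\begin{align*}
 \CD&=\frac{\varphi(d)}2\frac{\varphi(q)}q\Big(\log\frac q\pi+2\gamma_0+\frac{\Gamma'}{\Gamma}(1/4)+2\sum_{p|q}\frac{\log p}{p-1}\Big),\\
 \CA&=\varphi(d)\,\frac{\operatorname{Re}G(-b)}{\sqrt q}\,\frac{\sigma_0(|b|)}{\sqrt{|b|}}.
\end{align*}
The implied constants in the theorems depend only on $\eps$.

\begin{theorem}\label{main1}
If $\psi$ is an even primitive character modulo $q$ and $d\prec q\preceq d^3$, then
\begin{equation*}
 \CM=\CD+\CA+O(d_0^{-1/4}q^{1/2+\eps}).
\end{equation*}
In particular, the error is $O((qd)^{1/4+\eps})$ when $q\preceq d^2$.
\end{theorem}

Remarks. If $q\preceq d^2$ then $G(-b)=r\,e_q(-b)$. If $d^2\preceq q$ and $(q,6)=1$, then $e_q(b)G(-b)$ is the quadratic Gauss sum evaluated in \cite[Section 2.3]{GY}. In both cases $\CA$ agrees with the secondary term of \cite{GY} up to $O(1)$. Theorem \ref{main1} is thus the common generalization of their two formulas that they propose, with no condition at the primes $2$ and $3$. By Lemma \ref{Glemma} we always have $\CA\ll\varphi(d)$, so $\CA=o(\CD)$.

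The quantity $(qd)^{1/4}$ already occurs in their argument for $q\preceq d^2$, but there it is dominated by $dq^{-1/8}$, which hides $\CA$ once $d>q^{5/8}$. In this range $\CA$ now exceeds the error whenever $|b|\le (q/d)^{1/2}q^{-\eps}$.

For thinner cosets we have the following.

\begin{theorem}\label{main2}
Let $\psi$ be an even primitive character modulo $q$, let $d\prec q\preceq d^3$, and let $\rho$ be the product of the primes that divide $q/d$ to an odd power. Then
\begin{equation}\label{main2.1}
 \CM=\CD+\CA+O\big((qd)^{1/4+\eps}\rho^{1/6}\big).
\end{equation}
In particular, for all such $q$ and $d$,
\begin{equation}\label{main2.2}
 \CM=\CD+\CA+O\big(d^{3/4}q^{1/12+\eps}\big).
\end{equation}
\end{theorem}

Remarks. The error in \eqref{main2.2} equals $q^\eps d\,(q/d^3)^{1/12}$. It saves a power for $d\ge q^{1/3+\delta}$, which is the whole range allowed by the hypothesis apart from its endpoint. For example, if $q=p^8$ and $d=p^3$ with $p\to\infty$, then $\CD\asymp p^3\log p$ and our error is $O(p^{35/12+\eps})$, while \eqref{GYerror} gives $O(p^{13/4+\eps})$. If $q$ is a power of a fixed prime then $\rho$ is bounded, and \eqref{main2.1} improves on \eqref{GYerror} by a power for all $d$ away from $q^{1/2}$.

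Here is an informal outline of the proof. The off-diagonal terms are made up of sums
\begin{equation}\label{sketch}
 \frac{d}{\sqrt{MN}}\sum_{l\asymp M/d}\ \sum_{n\asymp N}\psi(n+dl)\ov\psi(n),\qquad N\le M,\quad MN\le q.
\end{equation}
As in \cite{GY}, Poisson summation in $n$ works well if $M/N$ is small, and Poisson summation in $l$ works well if $M/N$ is large. For $d<q^{2/5}$ there is a range between these two where neither is enough. In that range we sort $n$ into classes modulo the least $c$ with $r|c^2$. On each class the summand is a quadratic phase in $(l,n)$, and we prove square-root cancellation in both variables together, on average over the classes. This bounds \eqref{sketch} by $(cd)^{1/2}=(qd)^{1/4}\rho^{1/4}$. When $c=d$, as in the example above, nothing has yet been gained, and we save a further $\rho^{1/12}$ with an amplifier. The first step is a two-dimensional relative of Heath-Brown's $q$-analog of van der Corput's method \cite{HB}. The second uses the amplification idea of Friedlander and Iwaniec \cite{FI}.

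We do not obtain an asymptotic formula for an individual coset with $d\le q^{1/3}$, and we have not been able to remove the factor $\rho^{1/6}$ in general. One expects the true error to be $O(d^{1/2}q^\eps)$ for every $d\prec q$. We can prove this only on average over the cosets, where it is easy.

\begin{theorem}\label{main3}
If $d\prec q$, then
\begin{equation*}
 \frac1{\varphi(q)}\sum_{\substack{\psi \Mod q\\ \psi\text{ even, primitive}}}|\CM(\psi)-\CD|^2\ll dq^\eps.
\end{equation*}
\end{theorem}

\section{Preliminaries}
This section contains the estimates for complete sums and the lattice point count on which the proofs rest. We assume that $q$ is large. The value of $\eps$ may change from line to line, and ``negligible'' means $O_B(q^{-B})$ for every $B$. A star on a sum restricts it to reduced residue classes.

\subsection{Notation \& Elementary Bounds}
Suppose $d\prec q\preceq d^3$, and write
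\begin{equation*}
 r=s^2\rho,\qquad c=s\rho=\sqrt{r\rho},\qquad f=d/c.
\end{equation*}
Since $r|d^2$, we have $c|d$. Hence
\begin{equation}\label{divis}
 s\,|\,c\,|\,d_0,\qquad r=sc,\qquad q=cds,\qquad (f,s)=d_0/c.
\end{equation}
The integers $c$, $d$, $r$ and $q$ all have the same prime factors.

For every $X>0$ we have
\begin{equation}\label{gcdsum}
 \sum_{0<|u|\le X}(u,r)\le2X\sigma_0(r).
\end{equation}
Also, on dividing out the common factor and working one prime at a time, we find that
\begin{equation}\label{roots}
 \#\{y\in(\BZ/m\BZ)^*:\alpha y^2\equiv\beta \Mod m\}\le4^{\omega(m)}(\alpha,\beta,m).
\end{equation}
Our weight function is $g(x)=e^{-\pi x^2}$. Completing the square gives
\begin{equation}\label{gauss}
 \Big|\int_{-\infty}^\infty g\Big(\frac{x+t}{X_1}\Big)g\Big(\frac x{X_2}\Big)e^{-2\pi i\eta x}dx\Big|=X_0\,g(t/X)\,g(X_0\eta),
\end{equation}
where $X=(X_1^2+X_2^2)^{1/2}\asymp\max(X_1,X_2)$ and $X_0=X_1X_2/X\asymp\min(X_1,X_2)$.

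\subsection{Complete Sums}
In this subsection $\psi$ is primitive modulo $q$, of either parity. The following identity takes the place of Postnikov's formula, and needs no adjustment at small primes.

\begin{lemma}\label{diff}
For $(n,q)=1$ and $x,y\in\BZ$,
\begin{equation*}
 \psi(n+cx+dy)\,\psi(n)\,\ov\psi(n+cx)\,\ov\psi(n+dy)=e_s(-b\ov n^2xy).
\end{equation*}
\end{lemma}

\begin{proof}
Let $P=(n+cx)(n+dy)$. Then $(P,q)=1$, $P\equiv n^2\Mod s$, and $n(n+cx+dy)=P-cdxy$. The left side is therefore $\psi(1-cdxy\ov P)$. Since $cd=q/s$ is a multiple of $q/d_0$, we may apply \eqref{bdef}.
\end{proof}

Define
\begin{equation*}
 F(l,n)=\psi(n+dl)\ov\psi(n).
\end{equation*}
This vanishes unless $(n,q)=1$, in which case it equals $\psi(1+dl\ov n)$. So $F$ has period $r$ in each variable, and
\begin{equation}\label{homog}
 F(\lambda l,\lambda n)=F(l,n)\qquad\text{for }(\lambda,q)=1.
\end{equation}
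For $(y,s)=1$, let
\begin{equation*}
 \CK(u,k;y)=\sum_{\substack{n \Mod r\\ n\equiv y \Mod s}}F(u,n)e_r(kn).
\end{equation*}

\begin{lemma}\label{Klemma}
We have $|\CK(u,k;y)|\le c$, and $\CK(u,k;y)=0$ unless $ky^2\equiv bu\Mod s$. Moreover,
\begin{equation}\label{Kbound}
 \sumstar_{y \Mod s}|\CK(u,k;y)|\ll r^{1/2+\eps}(u,k,r).
\end{equation}
\end{lemma}

\begin{proof}
The sum $\CK$ has $c$ terms. By Lemma \ref{diff}, the substitution $n\mapsto n+c$ multiplies it by $e_s(k-b\ov y^2u)$. This proves the first two claims.

By the Chinese remainder theorem, the left side of \eqref{Kbound} is a product of sums of the same shape, one for each prime dividing $q$, in which $u$ and $k$ are multiplied by units. So it suffices to prove the bound $O(\Delta\sqrt r)$, with $\Delta=(u,k,r)$ and an absolute constant, when $q$ is a power of a prime $p$. The first two claims and \eqref{roots} give the bound $4\Delta c$, which is enough if $\rho\le2$. If $r=p$, then $s=1$ and $F(u,n)=e_p(bu\ov n)$ for $p\nmid n$. In this case Weil's bound for Kloosterman sums \cite[Corollary 11.12]{IK} gives $|\CK|\le2\sqrt{\Delta p}$.

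In the remaining case $p$ is odd, $p|s$, and $c=ps$. Write $n=y+st$, with $t$ running modulo $c$. Since $r|s^3$, we have $\ov n\equiv\ov y+sw\Mod r$, where $w=-t\ov y^2+st^2\ov y^3$. Thus
\begin{equation*}
 1+du\ov n\equiv(1+du\ov y)\big(1+dsuw\,\ov{(1+du\ov y)}\big) \Mod q.
\end{equation*}
Now $ds=q/c$ is a multiple of $q/d_0$, and $c|d$. So \eqref{bdef} gives $F(u,n)=F(u,y)e_c(buw)$, whence
\begin{equation*}
 |\CK(u,k;y)|=\Big|\sum_{t \Mod c}e_c\big((k-bu\ov y^2)t\big)\,e_p(bu\ov y^3t^2)\Big|.
\end{equation*}
If $p\nmid u$, this is either $0$ or $s$ times the modulus of a quadratic Gauss sum modulo $p$, so it is at most $s\sqrt p=\sqrt r$. At most four classes $y$ contribute. If $p|u$, it vanishes unless $ky^2\equiv bu\Mod c$. Since $\CK$ depends only on $y$ modulo $s$, this congruence must then hold for all $p$ lifts of $y$ modulo $c$. By \eqref{roots} at most $4\Delta/p$ classes contribute, and their total is at most $4\Delta s\le4\Delta\sqrt r$.
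\end{proof}

The sum $G$ is an average of the Gauss sums $\tau(\chi\psi)$. For odd prime powers, such averages are computed in \cite[Section 2]{Y}.

\begin{lemma}\label{Glemma}
For every $k\in\BZ$,
\begin{equation}\label{Gavg}
 \sum_{\chi \Mod d}\tau(\chi\psi)\,\ov{\chi\psi}(k)=\varphi(d)G(k).
\end{equation}
We have $|G(k)|^2=rd_0$ if $k\equiv-b\Mod{d_0}$, and $G(k)=0$ otherwise.
\end{lemma}

\begin{proof}
Each $\chi\psi$ is primitive modulo $q$, because $d|(q/p)$ for all $p|q$. Hence $\tau(\chi\psi)\ov{\chi\psi}(k)=\sum_{u \Mod q}\chi\psi(u)e_q(ku)$, and \eqref{Gavg} follows by orthogonality. In particular $G(k)=0$ if $(k,q)>1$. If $(k,q)=1$, we write the quotient of the two variables in $|G(k)|^2$ as $1+z$, and obtain
\begin{equation*}
 |G(k)|^2=\sum_{\substack{z \Mod q\\ d|z}}\psi(1+z)e_q(kz)\sum_{t \Mod r}e_r(kzt).
\end{equation*}
The inner sum restricts $z$ to multiples of $[d,r]=q/d_0$. By \eqref{bdef}, we are left with $r\sum_{x \Mod{d_0}}e_{d_0}((b+k)x)$.
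\end{proof}

\subsection{A Counting Lemma}
Call $(h,u,j,k)\in\BZ^4$ \emph{admissible} if there is an integer $z$ coprime to $s$ such that
\begin{equation}\label{adm}
 (k,\,j-fk)\equiv z\,(u,h) \Mod s.
\end{equation}
It is essential that the next bound be uniform in $f$.

\begin{lemma}\label{count}
Let $0<H,U,J,V\le q^{10}$, and put $Z=(HUJV)^{1/2}$. The sum of $(u,k,r)$ over the admissible quadruples with
\begin{equation*}
 0<|h|\le H,\qquad0<|u|\le U,\qquad0<|j|\le J,\qquad0<|k|\le V
\end{equation*}
is $\ll q^\eps(Z^2/s+Z)$.
\end{lemma}

\begin{proof}
By \eqref{adm} we have $(u,h,s)=(k,j,s)$. Fix the value $t$ of this divisor of $s$, and use a prime to denote division by $t$. Then
\begin{equation}\label{weight}
 (u,k,r)\le t\min\{(u',r),(k',r)\}.
\end{equation}
Since $(u',h',s')=1$, the vector $\mathbf v=(u',h')$ determines a lattice $\Lambda=\BZ\mathbf v+s'\BZ^2$ of index $s'$ in $\BZ^2$. By \eqref{adm}, the vector $\mathbf v^*=(k',j'-fk')$ determines the same lattice. Here $\mathbf v$ lies in a rectangle $B$ of area $|B|=4UH/t^2$, and $\mathbf v^*$ lies in a parallelogram $B^*$ of area $|B^*|=4VJ/t^2$. Both are centered at the origin.

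Suppose first that $\Lambda\cap B^*$ is not contained in a line. Triangulating its convex hull shows that it has $O(|B^*|/s')$ points. We sum over $\mathbf v^*$ and then over $\mathbf v$, using \eqref{weight} and \eqref{gcdsum}. These quadruples contribute
\begin{equation*}
 \ll q^\eps\,t\,|B||B^*|/s'\ll q^\eps Z^2/s.
\end{equation*}
The same argument, with $\mathbf v$ and $\mathbf v^*$ interchanged, applies if $\Lambda\cap B$ is not contained in a line.

There remain the lattices for which each of $\Lambda\cap B$ and $\Lambda\cap B^*$ lies on a line through the origin. For such $\Lambda$, let $\mu(\Lambda)$ be the sum of $(u',r)^{1/2}$ over the vectors $\mathbf v$ that determine $\Lambda$. Let $\mu^*(\Lambda)$ be the sum of $(k',r)^{1/2}$ over the vectors $\mathbf v^*$ that determine it. Two vectors counted by the same $\mu(\Lambda)$ are parallel, and each vector determines only one lattice. Hence, with $0<|u_i|\le U/t$ and $0<|h_i|\le H/t$,
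\begin{equation*}
 \sum_\Lambda\mu(\Lambda)^2\le\sum_{u_1h_2=u_2h_1}(u_1,r)^{1/2}(u_2,r)^{1/2}\le\sum_{u_1h_2=u_2h_1}(u_1,r)\ll q^\eps|B|,
\end{equation*}
by the divisor bound and \eqref{gcdsum}. Two vectors $\mathbf v^*$ are parallel exactly when the corresponding vectors $(k',j')$ are, so likewise $\sum_\Lambda\mu^*(\Lambda)^2\ll q^\eps|B^*|$. By \eqref{weight} and Cauchy's inequality, these lattices contribute at most
\begin{equation*}
 t\sum_\Lambda\mu(\Lambda)\mu^*(\Lambda)\ll q^\eps\,t\,(|B||B^*|)^{1/2}\ll q^\eps Z.
\end{equation*}
Summing over $t|s$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main2}}

\subsection{Setup}\label{setup}
We use theta functions in place of an approximate functional equation. For a primitive character $\xi$ modulo $q$, let
\begin{equation*}
 \Theta_\xi(M)=M^{-1/2}\sum_{m\in\BZ}\xi(m)g(m/M).
\end{equation*}
This is identically zero if $\xi$ is odd. If $\xi$ is even, then by \cite[Chapter 9]{D},
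\begin{equation}\label{theta}
 \Theta_\xi(M)=\frac{\tau(\xi)}{\sqrt q}\Theta_{\ov\xi}(q/M),\qquad
 \int_0^\infty\Theta_\xi(M)\frac{dM}M=\gamma(1/2)L(1/2,\xi),
\end{equation}
where $\gamma(v)=\pi^{-v/2}\Gamma(v/2)$. Define
\begin{equation*}
 C(M,N)=\sum_{\chi \Mod d}\Theta_{\chi\psi}(M)\ov{\Theta_{\chi\psi}(N)}.
\end{equation*}
Then $C(N,M)=\ov{C(M,N)}$, and $C(q/N,q/M)=C(M,N)$ by \eqref{theta}. It follows that
\begin{equation}\label{Mint}
 \gamma(1/2)^2\CM=4\operatorname{Re}\iint_\CR C(M,N)\frac{dM\,dN}{MN},\qquad
 \CR=\{0<N\le M,\ MN\le q\}.
\end{equation}
Put
\begin{equation*}
 M'=q/M,\qquad K=M'N,
\end{equation*}
so that $\CR$ is also described by the conditions $N\le M'$ and $K\le q$.

We have two expressions for $C$. Orthogonality gives
\begin{equation}\label{direct}
 C=\frac{\varphi(d)}{\sqrt{MN}}\,S,\qquad S=\sum_{l,n\in\BZ}F(l,n)w(l,n),\qquad w(l,n)=g\Big(\frac{n+dl}M\Big)g\Big(\frac nN\Big).
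\end{equation}
Alternatively, applying \eqref{theta} to the first factor and then using \eqref{Gavg},
\begin{equation}\label{dual}
 C=\frac{\varphi(d)}{\sqrt{qK}}\sum_{m,n\in\BZ}G(mn)\,g\Big(\frac m{M'}\Big)g\Big(\frac nN\Big).
\end{equation}
Let $C_0$ be the contribution of $l=0$ to $C$ in \eqref{direct}, let $C_1$ be the contribution of $mn=-b$ in \eqref{dual}, and put $E=C-C_0-C_1$. Since $\sum_{n\ne0}g(n/N)\le N$, and by Lemma \ref{Glemma},
\begin{equation}\label{trivial}
 0\le C_0\le d(N/M)^{1/2}=(dK/r)^{1/2},\qquad C_1\ll q^\eps(dd_0/K)^{1/2}.
\end{equation}
Because $n\ne0$ in both sums, the part of $\CR$ with $N<1/q$ contributes a negligible amount to the integrals of $C$, $C_0$ and $C_1$. The remaining part, which we call $\CR'$, has measure $O(\log^2q)$ with respect to $dM\,dN/MN$.

\subsection{Diagonal and Secondary Terms}

\begin{lemma}\label{mainterms}
We have
\begin{align}
 \frac4{\gamma(1/2)^2}\iint_\CR C_0\frac{dM\,dN}{MN}&=\CD+O(dq^{-1/2+\eps}),\label{diag}\\
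 \frac4{\gamma(1/2)^2}\operatorname{Re}\iint_\CR C_1\frac{dM\,dN}{MN}&=\CA+O(q^\eps).\label{second}
\end{align}
\end{lemma}

\begin{proof}
For $n\ne0$ and $\operatorname{Re}v>0$,
\begin{equation}\label{mellin}
 \int_0^\infty g(n/N)N^{-v}\frac{dN}N=\tfrac12\gamma(v)|n|^{-v}.
\end{equation}
The function $C_0$ is symmetric in $M$ and $N$. Detecting the condition $MN\le q$ by Mellin inversion, we get
\begin{equation*}
 4\iint_\CR C_0\frac{dM\,dN}{MN}=\frac{\varphi(d)}{2\pi i}\int_{(1)}\gamma(1/2+v)^2\,\zeta(1+2v)\prod_{p|q}(1-p^{-1-2v})\,q^v\frac{dv}v.
\end{equation*}
We move the contour to $\operatorname{Re}v=-1/2+\eps$. The double pole at $v=0$ contributes $\gamma(1/2)^2\CD$, and \eqref{diag} follows.

The function $C_1$ is symmetric in $M'$ and $N$, and there are $2\sigma_0(|b|)$ pairs with $mn=-b$. By \eqref{mellin}, its integral over the whole region $N\le M'$ is
\begin{equation*}
 \frac{\gamma(1/2)^2}4\,\frac{\varphi(d)G(-b)}{\sqrt q}\,\frac{\sigma_0(|b|)}{\sqrt{|b|}}.
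\end{equation*}
On the part with $K>q$ we use $K^{-1/2}\le q^{-1/2+\eps}K^{-\eps}$ and apply \eqref{mellin} with $v=\eps$. Since $\varphi(d)|G(-b)|/\sqrt q\le\sqrt{dd_0}\le\sqrt q$, this part is $O(q^\eps)$.
\end{proof}

Combining Lemma \ref{mainterms} with \eqref{Mint}, we obtain
\begin{equation}\label{reduction}
 \CM=\CD+\CA+O\Big(q^\eps\Big(d^{1/2}+\sup_{\CR'}|E|\Big)\Big).
\end{equation}
From now on $(M,N)\in\CR'$.

\subsection{Off-diagonal via Poisson in One Variable}
The next two lemmas treat small and large $K$. They correspond to the two methods of \cite[Sections 3.3 and 3.4]{GY}.

\begin{lemma}\label{smallK}
We have $E\ll q^\eps(dK/d_0)^{1/2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{Glemma}, the nonzero terms of \eqref{dual} that are not in $C_1$ have $mn\equiv-b\Mod{d_0}$ and $|mn|\ge d_0/2$. Also $g(m/M')g(n/N)\le e^{-2\pi|mn|/K}$. The divisor bound therefore gives
\begin{equation*}
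 C-C_1\ll q^\eps(dd_0/K)^{1/2}\,K/d_0.
\end{equation*}
Since $d_0\le r$, the bound for $C_0$ in \eqref{trivial} is no larger.
\end{proof}

\begin{lemma}\label{largeK}
We have $E\ll q^\eps\big(d^{1/2}+(dr^2/K)^{1/2}\big)$.
\end{lemma}

\begin{proof}
For each $l\ne0$ in \eqref{direct}, apply Poisson summation in $n$ modulo $r$, with dual variable $k$. By \eqref{gauss} the Fourier transform is $O(N)$, and we may truncate to $|l|\le q^\eps M/d$ and $|k|\le q^\eps r/N$. The complete sum is $\sum^*_y\CK(l,k;y)\ll r^{1/2+\eps}(l,r)$. Hence by \eqref{gcdsum},
\begin{equation*}
 C-C_0\ll q^\eps\frac d{\sqrt{MN}}\cdot\frac N{\sqrt r}\cdot\frac Md\Big(1+\frac rN\Big)
 =q^\eps\Big(\Big(\frac{MN}r\Big)^{1/2}+\Big(\frac{rM}N\Big)^{1/2}\Big).
\end{equation*}
Here $MN/r\le d$ and $rM/N=dr^2/K$. The bound for $C_1$ in \eqref{trivial} is no larger.
\end{proof}

\subsection{Off-diagonal via Amplification}
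For $x$ modulo $c$, let $T(x)$ be the part of the sum $S$ in \eqref{direct} with $n\equiv x\Mod c$. Define
\begin{equation*}
 R(\lambda_1,\lambda_2)=\sum_{x \Mod c}T(\lambda_2x)\ov{T(\lambda_1x)}.
\end{equation*}
The following is our key estimate.

\begin{proposition}\label{variance}
Suppose $M\ge d$ and $1\le A\le q$. Let $\lambda_1,\lambda_2\in[A,2A]$ be integers coprime to each other and to $q$. Then
\begin{equation*}
 R(\lambda_1,\lambda_2)\ll q^\eps\frac{MN}d\Big(\frac1A+\frac{A^2}{\sqrt\rho}+\frac{A\sqrt r}N+\frac{d_0\sqrt r}K+\frac K{rc}+\frac{AK}{rN}\Big).
\end{equation*}
\end{proposition}

\begin{proof}
Put $\lambda=\lambda_1\lambda_2$. By definition,
\begin{equation*}
 R(\lambda_1,\lambda_2)=\sum_{\substack{l_1,n_1,l_2,n_2\\ \lambda_1n_1\equiv\lambda_2n_2 \Mod c}}F(l_1,n_1)\ov{F(l_2,n_2)}\,w(l_1,n_1)w(l_2,n_2).
\end{equation*}
We change variables by
\begin{equation*}
 \lambda_2(l_2,n_2)=(l,n),\qquad\lambda_1(l_1,n_1)=(l+u,\,n+ch).
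\end{equation*}
Then $(u,h)$ runs over $\BZ^2$, and for each $(u,h)$ the pair $(l,n)$ runs over one residue class modulo $\lambda$. Only $(n,q)=1$ contributes. By \eqref{homog}, and Lemma \ref{diff} with $x=h+fu$ and $y=l$, the arithmetic factor is
\begin{equation}\label{arith}
 F(l+u,n+ch)\ov{F(l,n)}=F(u,n+ch)\,e_s\big(-b\ov n^2(h+fu)l\big).
\end{equation}
This has period $s$ in $l$ and period $r$ in $n$. With $m=n+dl$, the weight is
\begin{equation*}
 \Omega_{u,h}(l,n)=g\Big(\frac{m+ch+du}{\lambda_1M}\Big)g\Big(\frac m{\lambda_2M}\Big)\,g\Big(\frac{n+ch}{\lambda_1N}\Big)g\Big(\frac n{\lambda_2N}\Big).
\end{equation*}

Apply Poisson summation in $l$ modulo $s\lambda$ and in $n$ modulo $r\lambda$. By the Chinese remainder theorem, the condition modulo $\lambda$ contributes a factor of modulus one to the complete sum. So
\begin{multline}\label{poisson}
 |R(\lambda_1,\lambda_2)|\le\frac1{sr\lambda^2}\sum_{h,u,j,k}\Big|\widehat\Omega_{u,h}\Big(\frac j{s\lambda},\frac k{r\lambda}\Big)\Big|\\
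 \times\Big|\sumstar_{n \Mod r}F(u,n+ch)e_r(\ov\lambda kn)\sum_{l \Mod s}e_s\big((\ov\lambda j-b\ov n^2(h+fu))l\big)\Big|.
\end{multline}
In the variables $m$ and $n$, the Fourier transform is $1/d$ times a product of two integrals of the form \eqref{gauss}. Their frequencies are $cj/(q\lambda)$ and $(dk-cj)/(q\lambda)$, respectively. Thus $\widehat\Omega_{u,h}\ll A^2MN/d$, and with a negligible error we may assume that
\begin{equation*}
 |ch+du|\le q^\eps AM,\quad|ch|\le q^\eps AN,\quad|cj|\le q^\eps Aq/M,\quad|dk-cj|\le q^\eps Aq/N.
\end{equation*}
Recall that $N\le M$. With $A_1=q^\eps A$, and after adjusting $\eps$, these conditions imply
\begin{equation}\label{box}
 |h|\le H:=\frac{A_1N}c,\quad|u|\le U:=\frac{A_1r}{M'},\quad|j|\le J:=\frac{A_1M'}c,\quad|k|\le V:=\frac{A_1r}N.
\end{equation}
Note that $H\le J$, $U\le V$, and $UJ=HV=A_1^2s$.

We evaluate the sum over $l$ in \eqref{poisson}, split $n$ into classes $y$ modulo $s$, and shift $n$ by $ch$, which preserves these classes. Up to a negligible error, this gives
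\begin{equation}\label{RN}
 R(\lambda_1,\lambda_2)\ll\frac{MN}d\cdot\frac{\CN}{A^2r},\qquad
 \CN=\sum_{h,u,j,k}\ \sumstar_{\substack{y \Mod s\\ jy^2\equiv b\lambda(h+fu) \Mod s}}|\CK(u,\ov\lambda k;y)|,
\end{equation}
where $h,u,j,k$ satisfy \eqref{box}. By Lemma \ref{Klemma}, a nonzero term also has $ky^2\equiv b\lambda u\Mod s$. So its quadruple is admissible, with $z=b\lambda\ov y^2$. We divide $\CN$ into four parts, and omit factors of $q^\eps$ from the bounds.

\emph{Terms with $uk\ne0$ and $hj\ne0$.} By \eqref{Kbound}, and Lemma \ref{count} with $Z=A_1^2s$, these contribute
\begin{equation}\label{case1}
 \ll A^4s\sqrt r.
\end{equation}

\emph{Terms with $uk\ne0$ and $hj=0$.} Put $f_0=(f,s)=d_0/c$. If $h=0$, then \eqref{adm} gives $j\equiv fk\Mod s$. Hence $f_0|j$, and $j$ determines $k$ modulo $s/f_0$. Since $k\ne0$, there are $O(Vf_0/s)$ such pairs $(j,k)$ with $j=0$. There are $O(J/f_0+JV/s)$ with $j\ne0$. By \eqref{Kbound} and \eqref{gcdsum}, the sum over $u$ and $y$ is $\ll U\sqrt r$. The contribution is therefore
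\begin{equation}\label{case2}
 \ll U\sqrt r\Big(J+\frac{JV}s+\frac{Vf_0}s\Big)\ll\sqrt r\Big(A^2s+\frac{A^3r}N+\frac{A^2rd_0}K\Big).
\end{equation}
If $j=0$, then $h\equiv-fu\Mod s$. The same argument gives $V\sqrt r\,(H+HU/s+Uf_0/s)$, which is no larger.

\emph{Terms with $uk=0$ and $hj\ne0$.} By \eqref{adm}, $s$ divides both $u$ and $k$. So there are $O(1+V/s)$ pairs $(u,k)$, and the condition on $y$ reads $jy^2\equiv b\lambda h\Mod s$. By \eqref{roots} and \eqref{gcdsum}, there are $\ll HJ$ triples $(h,j,y)$. Since $|\CK|\le c$, the contribution is
\begin{equation}\label{case3}
 \ll cHJ\Big(1+\frac Vs\Big)\ll\frac{A^2K}c+\frac{A^3K}N.
\end{equation}

\emph{Terms with $uk=hj=0$.} Now $s$ divides all four variables. There are $O(1+J/s)$ pairs $(h,j)$, and $J/s=A_1M'/r\le A_1$ because $M\ge d$. If $u=k=0$, the sum over $y$ is at most $sc=r$. For the other pairs $(u,k)$ we use \eqref{Kbound} and \eqref{gcdsum}. The contribution is
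\begin{equation}\label{case4}
 \ll A\big(r+V\sqrt r\big)\ll Ar+\frac{A^2r^{3/2}}N.
\end{equation}

The proposition follows on inserting \eqref{case1}--\eqref{case4} into \eqref{RN}, since $s/\sqrt r=\rho^{-1/2}$.
\end{proof}

Set
\begin{equation*}
 W=r^{1/2}\rho^{1/3}=c\rho^{-1/6}.
\end{equation*}

\begin{lemma}\label{middleK}
If $d_0W\le K\le r^2/W$, then $E\ll q^\eps(dW)^{1/2}$.
\end{lemma}

\begin{proof}
Since $r/W\le W$, the bounds \eqref{trivial} show that $C_0$ and $C_1$ are $O(q^\eps(dW)^{1/2})$. If $M<d$, we estimate the terms of \eqref{direct} with $0<|l|\le q^\eps M/d$ trivially, and get $C-C_0\ll q^\eps(MN)^{1/2}$. This is acceptable, because
\begin{equation*}
 MN=M^2K/q\le dK/r\le dW.
\end{equation*}
So we may assume that $M\ge d$. By \eqref{direct}, it suffices to show that
\begin{equation}\label{goal}
 |S|^2\ll q^\eps\,W\,\frac{MN}d.
\end{equation}
The hypothesis on $K$ gives $d_0\sqrt r/K\le\rho^{-1/3}$ and $K/r\le\sqrt r$. Hence Proposition \ref{variance} simplifies to
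\begin{equation}\label{Rsimple}
 R(\lambda_1,\lambda_2)\ll q^\eps\frac{MN}d\Big(\frac1A+\frac{A^2}{\sqrt\rho}+\frac1{\rho^{1/3}}+\frac{A\sqrt r}N\Big).
\end{equation}

Suppose first that $N\le W$. Then $T(x)$ is negligible except on $O(q^\eps N)$ classes $x$. By Cauchy's inequality and \eqref{Rsimple} with $A=1$,
\begin{equation*}
 |S|^2\ll q^\eps N\cdot\frac{MN}d\Big(1+\frac{\sqrt r}N\Big),
\end{equation*}
which implies \eqref{goal}.

Now suppose that $N>W$. Let $A=\rho^{1/6}\log^2q$, and let $\CL$ be the set of primes in $[A,2A]$ that do not divide $q$. Since $q$ has $O(\log q)$ prime factors, we have $|\CL|\gg A/\log A\gg\rho^{1/6}$. Each $\lambda\in\CL$ permutes the classes modulo $c$, so
\begin{equation*}
 S=\sum_{x \Mod c}\frac1{|\CL|}\sum_{\lambda\in\CL}T(\lambda x).
\end{equation*}
Cauchy's inequality gives
\begin{equation*}
 |S|^2\le c\,\Big(\frac{R(1,1)}{|\CL|}+\max_{\substack{\lambda_1,\lambda_2\in\CL\\ \lambda_1\ne\lambda_2}}|R(\lambda_1,\lambda_2)|\Big).
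\end{equation*}
Here $\sqrt r/N\le\rho^{-1/3}$. So \eqref{Rsimple} shows that $R(1,1)\ll q^\eps MN/d$, and that the maximum is $\ll q^\eps\rho^{-1/6}MN/d$. Since $c\rho^{-1/6}=W$, this proves \eqref{goal}.
\end{proof}

\subsection{Combining the Three Ranges}
We apply Lemma \ref{smallK} if $K\le d_0W$, Lemma \ref{largeK} if $K\ge r^2/W$, and Lemma \ref{middleK} otherwise. In every case,
\begin{equation*}
 E\ll q^\eps(dW)^{1/2}=q^\eps(qd)^{1/4}\rho^{1/6}.
\end{equation*}
Together with \eqref{reduction}, this proves \eqref{main2.1}. Finally, $r\rho=c^2\le d^2$ by \eqref{divis}. Thus $\rho\le d^3/q$, and \eqref{main2.2} follows. \qed

\section{Proofs of the Remaining Theorems}

\subsection{Proof of Theorem \ref{main1}}
We use Lemma \ref{smallK} if $K\le r\sqrt{d_0}$, and Lemma \ref{largeK} otherwise. Both give
\begin{equation*}
 E\ll q^\eps(dr)^{1/2}d_0^{-1/4}=d_0^{-1/4}q^{1/2+\eps},
\end{equation*}
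and the formula follows from \eqref{reduction}. If $q\preceq d^2$ then $d_0=q/d$, so that $d_0^{-1/4}q^{1/2}=(qd)^{1/4}$. \qed

\subsection{Proof of Theorem \ref{main3}}
Section \ref{setup} and the evaluation \eqref{diag} use only the hypothesis $d\prec q$. By Cauchy's inequality on $\CR'$, it is enough to show that the mean square of $C-C_0$ over $\psi$ is $O(dq^\eps)$ for each $(M,N)\in\CR'$.

We truncate \eqref{direct} to $0<|l|\le q^\eps M/d$ and $0<|n|\le q^\eps N$, and extend the sum to all $\psi$ modulo $q$ by positivity. For $(n_1n_2,q)=1$, we have $1+dl_1\ov n_1\equiv1+dl_2\ov n_2\Mod q$ exactly when $l_1n_2\equiv l_2n_1\Mod r$. By orthogonality, the mean square is therefore at most
\begin{equation*}
 \frac{d^2}{MN}\,\#\{(l_1,n_1,l_2,n_2):l_1n_2\equiv l_2n_1 \Mod r\},
\end{equation*}
up to a negligible error. Both products are nonzero and of size at most $q^\eps MN/d\le q^\eps r$. By the divisor bound, each pair $(l_1,n_2)$ allows only $O(q^\eps)$ pairs $(l_2,n_1)$. So the count is $O(q^\eps MN/d)$, as required. \qed

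\end{document}
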